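\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newtheorem{maintheorem}{\sc Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{\sc Theorem}[subsection]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\lL}{\mathscr{L}}
\newcommand{\bL}{\overline{\mathscr{L}}}
\newcommand{\bA}{\bar{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Rnv}{R^{\mathsf{e}}}
\newcommand{\tR}{\otimes_R}
\newcommand{\tA}{\otimes_A}
\newcommand{\tS}{\otimes_S}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\chain}[1]{\mathit{Ch}_{+}(#1)}
\newcommand{\lmod}[1]{{}_{#1}\mathsf{Mod}}
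\newcommand{\lcomod}[1]{{}_{#1}\mathsf{Comod}}

\begin{document}

\title[Chain complexes and comodules: a short proof]{Chain complexes and
comodules over coendomorphism bialgebroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\to A$ be a morphism of algebras over a commutative ring $\Bbbk$, with
$A$ finitely generated and projective as a left $R$-module. Ardizzoni,
El~Kaoutit and Menini proved that, under a faithful flatness condition, chain
complexes of $\Bbbk$-modules are monoidally equivalent to comodules over the
coendomorphism bialgebroid of $A$, and chain complexes of $R$-modules are
equivalent to comodules over a quotient coring. We give a short proof of these
theorems in their full generality. It rests on one split exact sequence and on
the differential graded algebra $\Bbbk[z]/(z^2)$ with $dz=1$, and it needs
neither a comatrix bialgebroid nor the Dold--Kan theorem. We also show that,
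for complexes of $R$-modules, the flatness condition holds precisely when
$R\to A$ is injective and $A/R$ is a faithfully flat right $R$-module.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and method.}
B.~Pareigis \cite[Theorem 18]{Pareigis} found a Hopf algebra whose comodules
are the unbounded complexes of vector spaces. D.~Tambara
\cite[Theorem 4.4]{Tambara} then proved that, for any algebra $A$ over a field
with $1<\dim A<\infty$, the comodules over its coendomorphism bialgebra $\lL$
are monoidally equivalent to the non-negative chain complexes. A.~Ardizzoni,
L.~El~Kaoutit and C.~Menini \cite{AEM} extended this to ring extensions
$R\to A$, where $\lL$ becomes a left $R$-bialgebroid. The equivalence is a
functor $F=Q\otimes_B-$. Here $Q$ is the augmented complex of noncommutative
differential forms of $A$, and $B$ is the ring whose unital modules are the
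chain complexes.

We are aware of two proofs. Tambara's, which we know through the account in
\cite{AEM}, works over a field and passes through simplicial vector spaces and
a variant of the Dold--Kan theorem \cite{Dold}. The proof in \cite{AEM} covers
the general case, and its main task is to identify $\lL$ with the comatrix
coring $Q\otimes_B{}^{\vee}Q$, where ${}^{\vee}Q$ is the graded dual of $Q$.
For this, a convolution product on ${}^{\vee}Q$ and explicit dual bases are
used to build a multiplication on the comatrix coring. One then verifies that
the result is a bialgebroid, that it is generated in degrees zero and one, and
that its canonical map to $\lL$ is multiplicative. The quotient coring and the
monoidal structure of $F$ each need a further computation, and the equivalence
comes from the descent theorem \cite[Theorem 5.9]{EG}.

We prove first that $F$ is strong monoidal, which has to be done in any case,
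and we deduce the rest from this. There are three steps.
\begin{enumerate}[(a)]
\item The inclusions $Q_{p+q}\subseteq Q_p\tR Q_q$ give maps
$F(X\otimes Y)\to FX\tR FY$. Colinearity and coherence are immediate in this
direction, and bijectivity is the splitting of one short exact sequence.
\item The functor $F$ sends the differential graded algebra
$E=\Bbbk[z]/(z^2)$, $dz=1$, to the $R$-ring $A$. So it sends $E^{\otimes n}$
to $A^{\otimes_R n}$, and the maps which multiply two factors or insert a unit
are images of chain maps.
\item These maps account for all the relations of $\lL$. We can therefore
write down the inverse of the canonical map, and the equivalence follows.
\end{enumerate}
No multiplication on the comatrix coring is needed, and the same argument
treats $\lL$ and its quotient.

Several ingredients are known. The comultiplication of $Q$ used in (a) is
observed in a remark of \cite[\S2.2]{AEM}, where it explains the convolution
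product. The idea that the cosimplicial structure of the powers of $A$ governs
the comodules is Tambara's. Indeed, $E^{\otimes n}$ is the shifted augmented
chain complex of the $(n-1)$-simplex, and (b) takes the place of Dold--Kan.
Subsection~\ref{ss:presentation} describes $\lL$ as a coend, a standard device
of Tannaka theory; see \cite[Chapter 3]{PareigisNotes} for Tambara's bialgebra
and \cite{Shimizu,Szlachanyi} for bialgebroids. The descriptions of
differential forms that we use are classical, see \cite{CQ} and
\cite[\S2.2]{AEM}. The last part of (c) is Beck's argument
\cite[VI.7]{MacLane}, and Proposition~\ref{p:flat} is a variant of the
description of flat complexes in \cite{EGR}. We prove what we need of all
these.

\subsection{Statement of the main results.}\label{ss:results}
Throughout, $\Bbbk$ is a commutative ring and $\eta:R\to A$ is a morphism of
$\Bbbk$-algebras such that ${}_RA$ is finitely generated and projective. We
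write $\otimes=\otimes_\Bbbk$, $\Rnv=R\otimes R^o$ and
${}^*A=\Hom_{R-}(A,R)$, and we choose a dual basis $\{e_i,{}^*e_i\}$ of
${}_RA$. The \emph{coendomorphism bialgebroid} $\lL$
(\cite[Remark 1.7]{Tambara}, \cite{AEM2}) is the tensor $\Rnv$-ring of
$A\otimes{}^*A$ modulo the relations
\begin{equation}\label{e:L}
\sum_i(a\otimes e_i\varphi)\otimes_{\Rnv}(a'\otimes{}^*e_i)=aa'\otimes\varphi,
\qquad 1_R\otimes\varphi(1_A)^o=1_A\otimes\varphi,
\end{equation}
where $a,a'\in A$, $\varphi\in{}^*A$ and $(e_i\varphi)(b)=\varphi(be_i)$. Let
$\src(r)$ and $\tgt(r)$ be the images in $\lL$ of $r\otimes1^o$ and
$1\otimes r^o$. We regard $\lL$ as an $R$-bimodule by
$r\cdot x\cdot r'=\src(r)\tgt(r')x$. Its quotient by the left ideal generated
by all $\src(r)-\tgt(r)$ is denoted by $\bL$. The coring structures of $\lL$
and $\bL$ are given in Subsection~\ref{ss:presentation}.

Let $K$ be the kernel of the multiplication $\mu:A\tR A\to A$, and put
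$\partial a=1\tR a-a\tR1$. The cochain complex $Q_\bullet$ has $Q_0=R$,
$Q_1=A$ and $Q_n=K^{\otimes_A(n-1)}$ for $n\geq2$. Its differential is $\eta$
in degree zero, and
\begin{equation}\label{e:dQ}
\partial(a_0\,\partial a_1\cdots\partial a_{n-1})
=\partial a_0\,\partial a_1\cdots\partial a_{n-1}
\end{equation}
in degree $n\geq1$, where juxtaposition stands for $\tA$.

Let $B$, respectively $C$, be the ring with enough orthogonal idempotents
whose unital left modules are the non-negative chain complexes of
$\Bbbk$-modules, respectively of left $R$-modules. It is the path ring over
$\Bbbk$, respectively $R$, of the quiver $0\to1\to2\to\cdots$ modulo the paths
of length two. Then $Q=\bigoplus_nQ_n$ is a unital right module over both
rings, the arrows acting by $\partial$. It is called \emph{flat} if tensoring
with it is exact, and \emph{faithfully flat} if this functor is also faithful.

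The first two statements are Theorems A and B of \cite{AEM}, together with the
monoidal complement for commutative $R$. They are proved in
Subsection~\ref{ss:equivalence}.

\begin{maintheorem}\label{t:A}
The following statements are equivalent.
\begin{enumerate}
\item The right $R$-module $\lL$ is flat, and
$Q\otimes_B-:\lmod{B}\to\lcomod{\lL}$ is a monoidal equivalence.
\item The module $Q_B$ is faithfully flat.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{t:B}
The following statements are equivalent.
\begin{enumerate}
\item The right $R$-module $\bL$ is flat, and
$Q\otimes_C-:\lmod{C}\to\lcomod{\bL}$ is an equivalence.
\item The module $Q_C$ is faithfully flat.
\end{enumerate}
If $R$ is commutative and $A$ is an $R$-algebra, then $\bL$ is an
$R$-bialgebra and $Q\otimes_C-$ is strong monoidal.
\end{maintheorem}

Theorem C of \cite{AEM} gives sufficient conditions for the flatness of $Q_C$.
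In Subsection~\ref{ss:flat} we prove the following criterion, from which those
conditions are recovered in Subsection~\ref{ss:examples}.

\begin{maintheorem}\label{t:C}
The module $Q_C$ is flat (respectively, faithfully flat) if and only if $\eta$
is injective and $\bA=A/\eta(R)$ is a flat (respectively, faithfully flat)
right $R$-module.
\end{maintheorem}

\subsection{Conventions and notations.}
The letter $S$ denotes either $\Bbbk$ or $R$, and we put $\lL_\Bbbk=\lL$ and
$\lL_R=\bL$. The category of non-negative chain complexes of left $S$-modules
is $\chain{S}$. In $\chain{\Bbbk}$ we use the tensor product with differential
$d(x\otimes y)=dx\otimes y+(-1)^px\otimes dy$, for $x$ of degree $p$. We let
$D^p\in\chain{\Bbbk}$ be the complex freely generated by one element $x$ of
degree $p$. It has basis $\{x,dx\}$ if $p\geq1$, and $D^0=\Bbbk$ is the unit
object. Every complex is the cokernel of a map between direct sums of such
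complexes.

The left dual ${}^*P=\Hom_{R-}(P,R)$ of an $R$-bimodule $P$ is a bimodule by
$(r\varphi r')(u)=\varphi(ur)r'$, and $P\otimes{}^*P$ is an $\Rnv$-bimodule by
\[
(r_1\otimes r_2^o)(u\otimes\varphi)(r_3\otimes r_4^o)
=r_1ur_3\otimes r_4\varphi r_2 .
\]
If ${}_RP$ is finitely generated and projective, we identify ${}^*P\tR N$ with
$\Hom_{R-}(P,N)$.

Comodules are left comodules, with coaction $\lambda(m)=m_{(-1)}\tR m_{(0)}$.
Their direct sums and cokernels are computed on the underlying modules. We use
three general facts. For the first two, in which $\fC$ is any $R$-coring, see
\cite[\S18]{BW}. For the third, see \cite[Proposition 5.6]{Schauenburg} and
\cite[\S3.6]{Bohm}.
\begin{enumerate}[(F1)]
\item For a comodule $M$ and a left $R$-module $N$, the rule
$\varphi\mapsto(\fC\tR\varphi)\lambda$ is a bijection from $\Hom_{R-}(M,N)$ to
the set $\Hom^{\fC}(M,\fC\tR N)$ of colinear maps. The comodules $\fC\tR N$
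are called \emph{cofree}.
\item If $\fC_R$ is flat, then $\lcomod{\fC}$ is abelian and its forgetful
functor to $\lmod{R}$ is exact and faithful.
\item A comodule over a left $R$-bialgebroid is an $R$-bimodule by
$mr=\varepsilon(m_{(-1)}\src(r))m_{(0)}$, and colinear maps are bilinear. The
comodules form a monoidal category with unit $R$, product $\tR$, and the
constraints of bimodules. The coaction of a product is
$m\tR m'\mapsto m_{(-1)}m'_{(-1)}\tR m_{(0)}\tR m'_{(0)}$.
\end{enumerate}

\section{The coendomorphism bialgebroid and its complex of comodules.}

\subsection{A linear presentation of $\lL$ and $\bL$.}\label{ss:presentation}
In this subsection we rewrite \eqref{e:L} as a presentation of a
$\Bbbk$-module. Put $A^n=A^{\otimes_Rn}$, with $A^0=R$. We call
\emph{$S$-elementary} the following left $R$-linear maps:
\begin{itemize}
\item $\mu_i:A^n\to A^{n-1}$, which multiplies the factors $i$ and $i+1$, for
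$1\leq i<n$;
\item $\eta_i:A^n\to A^{n+1}$, which inserts $1_A$ after the first $i$
factors, for $0\leq i\leq n$;
\item $\rho_r:A^n\to A^n$, $u\mapsto ur$, for $r\in S$.
\end{itemize}

\begin{lemma}\label{l:presentation}
Let $N$ be a left $R$-module. The $\Bbbk$-module $\lL_S\tR N$ is presented by
symbols $[u|\varphi]$, which are $\Bbbk$-bilinear in $u\in A^n$ and
$\varphi\in\Hom_{R-}(A^n,N)$ for each $n\geq0$, and by the relations
\begin{equation}\label{e:rel}
[f(u)|\varphi]=[u|\varphi f],\qquad f\text{ an $S$-elementary map}.
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in{}^*(A^p)$ and $\psi\in{}^*(A^q)$, put
$(\varphi\diamond\psi)(u\tR v)=\varphi(u\psi(v))$. The map
$\psi\tR\varphi\mapsto\varphi\diamond\psi$ is the usual isomorphism
${}^*(A^q)\tR{}^*(A^p)\cong{}^*(A^{p+q})$. Hence the tensor $\Rnv$-ring of
$A\otimes{}^*A$ is $\bigoplus_nA^n\otimes{}^*(A^n)$, with product
\begin{equation}\label{e:product}
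(u\otimes\varphi)(v\otimes\psi)=(u\tR v)\otimes(\varphi\diamond\psi).
\end{equation}
Since $\sum_i(e_i\varphi)\diamond{}^*e_i=\varphi\mu$, the relations
\eqref{e:L} read $u\otimes\varphi f=f(u)\otimes\varphi$ for $f=\mu$ and
$f=\eta$. Multiplying them on both sides by simple tensors replaces $f$ by
$A^p\tR f\tR A^q$. So the ideal they generate is the span of the elements
$f(u)\otimes\varphi-u\otimes\varphi f$ with $f=\mu_i$ or $f=\eta_i$.

Let $[u|\varphi]$ be the class of $u\otimes\varphi$. In $\lL$ we have
$[u|\varphi](\src(r)-\tgt(r))=[\rho_r(u)|\varphi]-[u|\varphi\rho_r]$, which is
zero for $r\in\Bbbk$. This proves the lemma for $N=R$ and both values of $S$.
The presentation obtained is one of right $R$-modules, since
$[u|\varphi]\cdot r=[u|\varphi r]$. The general case follows by applying the
right exact functor $-\tR N$.
\end{proof}

The structure maps can be read from this presentation. For $u\in A^n$ and a
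dual basis $\{b_i,{}^*b_i\}$ of $A^n$, set
\begin{equation}\label{e:structure}
\Delta[u|\varphi]=\sum_i[u|{}^*b_i]\tR[b_i|\varphi],\qquad
\varepsilon[u|\varphi]=\varphi(u),\qquad
\lambda(u)=\sum_i[u|{}^*b_i]\tR b_i .
\end{equation}
If $f:A^n\to A^m$ is left $R$-linear and $\{c_j,{}^*c_j\}$ is a dual basis of
$A^m$, then
\begin{equation}\label{e:dual}
\sum_j({}^*c_j\circ f)\tR c_j=\sum_i{}^*b_i\tR f(b_i),
\end{equation}
because both sides represent $f$. Thus the formulas \eqref{e:structure} are
independent of the dual basis and respect \eqref{e:rel}. They make $\lL_S$ an
$R$-coring and $A^n$ a comodule, and the $S$-elementary maps are colinear.
Under (F1), a map $\varphi:A^n\to N$ corresponds to
$[-|\varphi]:A^n\to\lL_S\tR N$.

For $S=\Bbbk$, equation \eqref{e:dual} with $f=\rho_r$, $r\in R$, says that
$\Delta$ takes values in Takeuchi's product $\lL\times_R\lL$. It is
multiplicative because $\{b_i\tR c_j,\,{}^*b_i\diamond{}^*c_j\}$ is a dual
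basis of $A^{n+m}$. The axiom
$\varepsilon(xy)=\varepsilon(x\,\src(\varepsilon(y)))$ is the definition of
$\diamond$. So $\lL$ is a left bialgebroid, and the case $n=1$ shows that this
is the structure used in \cite{AEM}. The same dual basis shows that
$A^n\tR A^m=A^{n+m}$ as $\lL$-comodules, the right action of (F3) on $A^n$
being the given one.

\subsection{The complex $Q_\bullet$ inside the Amitsur complex.}
The inclusion $K\subseteq A^2$ induces a map
$Q_n\to(A^2)^{\otimes_A(n-1)}=A^n$ for $n\geq2$, and $Q_n=A^n$ for $n\leq1$.
The map $\mu_i$ acts as $\mu$ on the $i$-th factor $A^2$, so it vanishes on
the image of $Q_n$.

\begin{lemma}\label{l:Q}
These maps identify $Q_n$ with a direct summand of the $\lL$-comodule $A^n$,
and the differential of $Q_\bullet$ with the restriction of
$\partial=\sum_{i=0}^n(-1)^i\eta_i$. We have $Q_{p+q}\subseteq Q_p\tR Q_q$ for
all $p,q\geq0$, and for $p,q\geq1$ the sequence
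\begin{equation}\label{e:ses}
0\longrightarrow Q_{p+q}\longrightarrow Q_p\tR Q_q
\xrightarrow{\ \mu_p\ }Q_{p+q-1}\longrightarrow0
\end{equation}
is exact.
\end{lemma}

\begin{proof}
As a sequence of left $A$-modules, $0\to K\to A^2\to A\to0$ splits and has a
projective middle term. Hence $K$, and with it each $Q_q$ for $q\geq1$, is a
projective left $A$-module. The sequence therefore stays exact when we apply
first $Q_p\tA-$ and then $-\tA Q_q$. The result is \eqref{e:ses}.

Suppose that $Q_p$ is a direct summand of the comodule $A^p$, with $p\geq1$.
Then $Q_p\tR A$ is a direct summand of $A^{p+1}$. By \eqref{e:ses} with $q=1$,
the module $Q_{p+1}$ is the kernel of the colinear map
$\mu_p:Q_p\tR A\to Q_p$, which has the colinear section $\eta_p$. So $Q_{p+1}$
is a direct summand of $A^{p+1}$, and the first assertion follows by
induction. The first map in \eqref{e:ses} is now an inclusion of subcomodules
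of $A^{p+q}$. If $p=0$ or $q=0$, the stated inclusion is an equality.

Finally, for $u\in A^p$ and $v\in A^q$ with $p,q\geq1$, we have
$uv=\mu_p(u\tR v)$ and
\[
\partial(uv)=(\partial u)v+(-1)^{p-1}u\,\partial v,
\]
since the two terms $\pm u\tR v$ on the right cancel. Together with
$\partial\partial a=0$, this gives \eqref{e:dQ}.
\end{proof}

In particular, ${}_RQ_n$ is projective, and $Q_\bullet$ is a complex of
$\lL_S$-comodules on which $S$ acts from the right by colinear maps. The
surjection $A^n\to Q_n$,
$a_0\tR\cdots\tR a_{n-1}\mapsto a_0\,\partial a_1\cdots\partial a_{n-1}$, is a
linear combination of composites of the $\eta_i$ and $\mu_i$, hence colinear.
This is the property by which the coaction of $Q_n$ is defined in
\cite[\S2.2]{AEM}, so the two coactions agree.

\section{Chain complexes and categories of comodules.}

This section contains the proofs of the main results. The functors of Theorems
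\ref{t:A} and \ref{t:B} are the cases $S=\Bbbk$ and $S=R$ of
\[
F_S:\chain{S}\longrightarrow\lcomod{\lL_S},\qquad
F_SX=\frac{\bigoplus_{n\geq0}Q_n\tS X_n}
{\langle\,\partial u\otimes x-u\otimes dx\mid u\in Q_n,\ x\in X_{n+1}\rangle}.
\]
Each $x\in X_n$ gives a colinear map $\iota_x:Q_n\to F_SX$,
$u\mapsto u\otimes x$, and the relations say that $\iota_{dx}=\iota_x\partial$.
Thus $F_S$ has a right adjoint $G_S$, given by
\[
(G_SM)_n=\Hom^{\lL_S}(Q_n,M),\qquad dg=g\partial,\qquad rg=g\rho_r\quad(r\in S).
\]
The counit is the evaluation $\ev_M:F_SG_SM\to M$.

\subsection{The monoidal structure of $Q\otimes_B-$.}
Write $F=F_\Bbbk$. If $x$ is the generator of $D^p$, then
$\iota_x:Q_p\to FD^p$ is an isomorphism, which we treat as an identification.
In particular $F\Bbbk=R$.

\begin{proposition}\label{p:monoidal}
The functor $F:\chain{\Bbbk}\to\lcomod{\lL}$ is strong monoidal. Its structure
maps $\Phi:F(X\otimes Y)\to FX\tR FY$ are determined by
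\begin{equation}\label{e:Phi}
\Phi\,\iota_{x\otimes y}=(\iota_x\tR\iota_y)|_{Q_{p+q}},
\qquad x\in X_p,\ y\in Y_q .
\end{equation}
\end{proposition}

\begin{proof}
Separating the terms $\eta_i$ with $i<p$ from those with $i\geq p$, we obtain
on $A^{p+q-1}$
\[
\partial=\partial\tR A^q+(-1)^pA^p\tR\partial ,
\]
where the first term is absent if $p=0$ and the second if $q=0$. On
$Q_{p+q-1}$ we therefore have
$(\iota_x\tR\iota_y)\partial=\iota_{dx}\tR\iota_y+(-1)^p\iota_x\tR\iota_{dy}$,
so that $\Phi$ is well defined. It is natural, and it is colinear because the
right-hand side of \eqref{e:Phi} is. The two maps
$F(X\otimes X'\otimes X'')\to FX\tR FX'\tR FX''$ built from $\Phi$ agree, since
the composite of either one with $\iota_{x\otimes x'\otimes x''}$ is the
restriction of $\iota_x\tR\iota_{x'}\tR\iota_{x''}$. If $X$ or $Y$ is $\Bbbk$,
then $\Phi$ is the identification given by the unit constraints.

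It remains to show that $\Phi$ is bijective. Its source and target preserve
direct sums and cokernels in each variable, so we may take $X=D^p$ and
$Y=D^q$, with generators $x$ and $y$ and with $p,q\geq1$. The elements
$x\otimes y$ and $x\otimes dy$, together with their differentials, form a
basis of $X\otimes Y$. Hence
\begin{equation}\label{e:discs}
D^p\otimes D^q=D^{p+q}\oplus D^{p+q-1},
\end{equation}
and $\Phi$ is the map
\begin{equation}\label{e:components}
(\mathrm{incl},\sigma):Q_{p+q}\oplus Q_{p+q-1}\longrightarrow Q_p\tR Q_q,
\qquad \sigma=A^p\tR\partial=\sum_{j=0}^{q-1}(-1)^j\eta_{p+j}.
\end{equation}
Now $\mu_p\eta_p=\id$, while for $j\geq1$ the map
$\mu_p\eta_{p+j}=\eta_{p+j-1}\mu_p$ vanishes on $Q_{p+q-1}$. Thus
$\mu_p\sigma=\id$. So $\sigma$ splits the exact sequence \eqref{e:ses}, and
$\Phi$ is bijective.
\end{proof}

\begin{remark}
For $u\in Q_p$ and $v\in Q_q$ with $p,q\geq1$, expanding $\partial v$ gives
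$u\tR v=u\,\partial v+\sigma(uv)$. So $\Phi^{-1}$ sends
$(u\otimes x)\tR(v\otimes y)$ to
$u\,\partial v\otimes(x\otimes y)+uv\otimes(x\otimes dy)$. This is the
structure map $\Gamma^2$ of \cite[\S3.1]{AEM}.
\end{remark}

Let $E$ be the differential graded algebra $\Bbbk[z]/(z^2)$, with $z$ of
degree one and $dz=1$. Its underlying complex is $D^1$, so $FE=A$. Put
$E_S^n=S\otimes E^{\otimes n}\in\chain{S}$. Since $F_S(S\otimes X)$ is $FX$
viewed as an $\lL_S$-comodule, Proposition~\ref{p:monoidal} gives
identifications of $\lL_S$-comodules
\[
F_S(E_S^n)=A^n,\qquad n\geq0 .
\]

\begin{lemma}\label{l:E}
With these identifications, the following statements hold.
\begin{enumerate}[(i)]
\item Every $S$-elementary map $f:A^n\to A^m$ equals $F_S(\tilde f)$ for some
chain map $\tilde f:E_S^n\to E_S^m$.
\item For every $X\in\chain{S}$, the module $F_SX$ is the sum of the images of
the maps $F_S(h)$, where $h$ runs over all chain maps $E_S^n\to X$, $n\geq0$.
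\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The functor $F$ sends the unit $\Bbbk\to E$ to
$\iota_{dz}=\iota_z\partial$, that is, to $\eta$. The multiplication of $E$
sends $z\otimes z$ to $0$ and $z\otimes dz$ to $z$, so its image under $F$ is
$(0,\id):Q_2\oplus Q_1\to A$. By \eqref{e:components} this is $\mu\Phi$.
Tensoring these two chain maps with identities, we obtain lifts of all the
$\eta_i$ and $\mu_i$. Since the maps $\iota_x$ and $\Phi$ are right
$R$-linear, right multiplication by $r$ on the factor $S$ of $E_S^n$ lifts
$\rho_r$.

$(ii)$ By \eqref{e:discs} and induction, $D^n$ is a direct summand of
$E^{\otimes n}$. Hence every $x\in X_n$ lies in the image of some
$h:E_S^n\to X$, and then $u\otimes x$ lies in the image of $F_S(h)$ for all
$u\in Q_n$.
\end{proof}

\subsection{Equivalences between chain complexes and comodules.}
\label{ss:equivalence}
We can now invert the counit on cofree comodules. No flatness is needed for
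this.

\begin{proposition}\label{p:cofree}
If $M=\lL_S\tR N$ is a cofree comodule, then $\ev_M$ is bijective.
\end{proposition}

\begin{proof}
By (F1) and the adjunction, there are $\Bbbk$-linear bijections
\[
\Hom_{R-}(A^n,N)\cong\Hom^{\lL_S}(A^n,M)\cong\Hom_{\chain{S}}(E_S^n,G_SM).
\]
The image $h_\varphi$ of $\varphi$ is characterized by
$\ev_M\circ F_S(h_\varphi)=[-|\varphi]$. If $f$ is $S$-elementary and
$\tilde f$ is a lift as in Lemma~\ref{l:E}$(i)$, this characterization gives
$h_\varphi\tilde f=h_{\varphi f}$, and so
$F_S(h_\varphi)f=F_S(h_{\varphi f})$. By Lemma~\ref{l:presentation}, there is
therefore a well-defined map
\[
\zeta:M\longrightarrow F_SG_SM,\qquad[u|\varphi]\longmapsto F_S(h_\varphi)(u).
\]
We have $\ev_M\zeta=\id$ by construction. Every chain map $E_S^n\to G_SM$ is
some $h_\varphi$, so $\zeta$ is surjective by Lemma~\ref{l:E}$(ii)$. Hence
$\zeta$ is the inverse of $\ev_M$.
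\end{proof}

\begin{remark}
For $N=R$ we have $G_SM={}^{\vee}Q$, and $\ev_M$ is the canonical map
$Q\otimes_B{}^{\vee}Q\to\lL$ or $Q\otimes_C{}^{\vee}Q\to\bL$. Their
bijectivity is what \cite[\S\S2.3, 2.4, 3.2]{AEM} contribute to the proof
given there.
\end{remark}

\begin{theorem}\label{t:equivalence}
The following statements are equivalent.
\begin{enumerate}
\item The right $R$-module $\lL_S$ is flat, and
$F_S:\chain{S}\to\lcomod{\lL_S}$ is an equivalence.
\item As a functor to left $R$-modules, $F_S$ is exact and faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. An equivalence of abelian categories is exact and
faithful, and so is the forgetful functor, by (F2).

$(2)\Rightarrow(1)$. By Proposition~\ref{p:cofree} and (F1), we have
$\lL_S\tR N\cong F_S(\Hom_{R-}(Q_\bullet,N))$, naturally in $N$. This is exact
in $N$, because each ${}_RQ_n$ is projective. So $\lL_S$ is flat and (F2)
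applies.

Every comodule $M$ embeds in a cofree one by its coaction. Doing the same with
the cokernel, we get an exact sequence $0\to M\to M'\to M''$ with $M'$ and
$M''$ cofree. The functor $F_SG_S$ is left exact, and $\ev_{M'}$ and
$\ev_{M''}$ are bijective, so $\ev_M$ is bijective.

The unit $\nu_X:X\to G_SF_SX$ satisfies $\ev_{F_SX}\circ F_S(\nu_X)=\id$, so
$F_S(\nu_X)$ is bijective. The exact functor $F_S$ thus kills the kernel and
the cokernel of $\nu_X$. Since it is faithful, both are zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:A} and \ref{t:B}]
Theorem~\ref{t:A} is Theorem~\ref{t:equivalence} for $S=\Bbbk$, combined with
Proposition~\ref{p:monoidal}. The equivalence in Theorem~\ref{t:B} is the case
$S=R$.

Suppose that $R$ is commutative and $A$ is an $R$-algebra. The relations
\eqref{e:rel} for the maps $\rho_r$ say that $[u|\varphi]$ is $R$-bilinear.
Hence $\bL$ is the coendomorphism bialgebra of $A$ over the ground ring $R$,
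with the structure given by \eqref{e:product} and \eqref{e:structure}, and
$F_R$ is the functor $F$ for that ground ring.
Proposition~\ref{p:monoidal}, with $R$ in place of $\Bbbk$, shows that it is
strong monoidal.
\end{proof}

\subsection{A criterion for the faithful flatness of $Q$.}\label{ss:flat}
In this subsection $F_S$ is viewed as a functor to left $R$-modules. Put
$\bA^n=\bA^{\otimes_Rn}$, with $\bA^0=R$. The decomposition
$A^2=K\oplus\eta_1(A)$ gives an isomorphism of $(A,R)$-bimodules
$A\tR\bA\cong K$, $a\tR\bar b\mapsto a\,\partial b$. By induction,
$Q_{n+1}\cong A\tR\bA^n$, and we obtain exact sequences
\begin{equation}\label{e:bar}
\bA^n\xrightarrow{\ j_n\ }Q_{n+1}\longrightarrow\bA^{n+1}\longrightarrow0,
\qquad j_n=\eta\tR\bA^n .
\end{equation}
By \eqref{e:dQ}, the differential $Q_n\to Q_{n+1}$ is the projection onto
$\bA^n$ followed by $j_n$. So $Q_n/\partial Q_{n-1}=\bA^n$, where $Q_{-1}=0$,
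and the complex $0\to Q_0\to Q_1\to\cdots$ is exact if and only if every $j_n$
is injective.

\begin{proposition}\label{p:flat}
The functor $F_S$ is exact (respectively, exact and faithful) if and only if,
for every $n\geq0$, the map $j_n$ is injective and the right $S$-module
$\bA^n$ is flat (respectively, faithfully flat).
\end{proposition}

\begin{proof}
Let $N[n]$ be the left $S$-module $N$ placed in degree $n$. Then
$F_S(N[n])=\bA^n\tS N$, and $F_S$ sends the inclusion
$S[n]\to S\otimes D^{n+1}$ to $j_n$. So the conditions are necessary.

Suppose that all $j_n$ are injective and all $\bA^n$ are flat. Then
\eqref{e:bar} is a short exact sequence of flat modules. Hence
$Q_\bullet\tS N$ is exact for every $N$. For $X\in\chain{S}$, consider the
cochain complex
\[
T^m(X)=\bigoplus_nQ_{n+m}\tS X_n,\qquad
\delta(u\otimes x)=\partial u\otimes x+(-1)^mu\otimes dx,\qquad m\in\mathbb{Z},
\]
where $Q_i=0$ for $i<0$. The functor $T$ is exact and preserves directed
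unions, and $T(N[n])$ is an exact complex. Any $X$ is the union of its
subcomplexes $X_{\leq n}$, whose successive quotients are the $X_n[n]$. So
$T(X)$ is always exact, and $\delta$ embeds $F_SX=T^0(X)/\delta T^{-1}(X)$
naturally in $T^1(X)$. Since $T^1$ preserves monomorphisms, so does $F_S$.
Being right exact, $F_S$ is exact.

Suppose moreover that all $\bA^n$ are faithfully flat. A nonzero complex $X$
contains $X_n[n]$, where $n$ is the least degree with $X_n\neq0$. Then $F_SX$
contains $\bA^n\tS X_n\neq0$. So the exact functor $F_S$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
We apply Proposition~\ref{p:flat} with $S=R$. The conditions of the theorem
are necessary, since $j_0=\eta$ and $\bA^1=\bA$. Conversely, if $\eta$ is
injective and $\bA_R$ is flat, then $0\to R\to A\to\bA\to0$ stays exact under
$-\tR\bA^n$, so every $j_n$ is injective. The functor $\bA^n\tR-$ is the
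$n$-th iterate of $\bA\tR-$. It is therefore exact, and it is faithful if
$\bA\tR-$ is.
\end{proof}

\subsection{The main examples.}\label{ss:examples}
We first recover \cite[Theorem C]{AEM}.

\begin{corollary}\label{c:examples}
Assume that $A_R$ is projective and that $0\to Q_0\to Q_1\to\cdots$ is a split
exact complex of right $R$-modules. Then $Q_C$ is flat. Moreover, $Q_C$ is
faithfully flat in each of the following cases.
\begin{enumerate}
\item $A=R\oplus Rt$, with $t$ central and $t^2=0$.
\item $R$ is a division ring and $\dim{}_RA\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under the first assumption, $\eta$ is injective and $\bA_R$ is a direct
summand of $A_R$, hence flat. In cases (1) and (2), $\eta$ is injective and
$\bA_R$ is free on a nonempty basis. Theorem~\ref{t:C} applies each time.
\end{proof}

The bound on the dimension in (2) is left implicit in \cite[Theorem C]{AEM}
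and appears in the corollary at the end of \cite[\S3.3]{AEM}. It is necessary,
since $\bA=0$ when $A=R$.

Theorem~\ref{t:B} and Corollary~\ref{c:examples} give the following statement.
Its case $R=\Bbbk$ a field contains Tambara's theorem.

\begin{corollary}
Let $R$ be any $\Bbbk$-algebra and $A=R\oplus Rt$, or let $R$ be a division
ring and $2\leq\dim{}_RA<\infty$. Then $Q\otimes_C-$ is an equivalence from
$\chain{R}$ to $\lcomod{\bL}$. It is a monoidal equivalence if $R$ is
commutative and $A$ is an $R$-algebra.\qed
\end{corollary}

\end{document}
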